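\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bj}{\bar\jmath}
\newcommand{\Dom}{\mathcal D_\omega}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
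\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\erf}{\mathsf f}
\newcommand{\ere}{\mathsf e}
\newcommand{\tw}{\mathsf T}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{A short proof of KAM for autonomous\\ quasi-linear perturbations of mKdV}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
We give a short, self-contained proof of the theorem of Baldi, Berti and Montalto on small,
linearly stable, quasi-periodic solutions of quasi-linear Hamiltonian perturbations of mKdV.
We add to the linearized operator a finite rank term which makes its tangential directions
hyperbolic, and whose effect can be undone exactly at a solution. The modified operator is
diagonalized on the whole phase space by the same Newton iteration that constructs the solution.
No Birkhoff map, action-angle variables, symplectic decoupling or pseudo-differential calculus
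is needed.
\end{small}

\section{Introduction and main result}

Baldi, Berti and Montalto proved in \cite{mKdV} that the mKdV equation keeps many small
quasi-periodic solutions under Hamiltonian perturbations which have the same differential order
as the equation itself. Their proof relies on substantial parts of \cite{Airy,KdV,BB}.
The aim of this paper is to prove the same theorem directly. The only results that we quote are
the classical estimates for the composition of $C^s$ functions.

The equation is
\begin{equation}\label{eq}
u_t+u_{xxx}+\varsigma\,\pa_x(u^3)
-\pa_x\big[f_u(x,u,u_x)-\pa_x\big(f_p(x,u,u_x)\big)\big]=0,\qquad \varsigma=\pm1,
\end{equation}
where $x\in\T:=\R/2\pi\Z$ and the real density $f=f(x,u,p)$ is of class $C^q$, with
\begin{equation}\label{order5}
|f(x,u,p)|\le C(|u|+|p|)^5\qquad\text{for }|u|+|p|\le1 .
\end{equation}
We work in the Sobolev spaces $H^s_0$ of functions with zero average $\la u\ra_x$.
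There \eqref{eq} reads $u_t=\pa_x\nabla H(u)$, with Hamiltonian and symplectic form
\[
H(u)=\Big\la \frac12u_x^2-\frac\varsigma4u^4+f(x,u,u_x)\Big\ra_x,
\qquad \Omega(h,h'):=\la(\pa_x^{-1}h)\,h'\ra_x .
\]

Before the statement, we recall some related work. For KdV with semilinear perturbations, KAM
theory goes back to Kuksin \cite{K}; see also Kappeler-P\"oschel \cite{KP}. Quasi-linear
perturbations were treated in \cite{Airy} for the forced Airy equation, and then in
\cite{KdV,mKdV} for KdV and mKdV. The method was extended by Giuliani \cite{G} to generalized KdV
equations and by Berti-Kappeler-Montalto \cite{BKM} to large finite gap solutions.
For a semilinear perturbation of mKdV, Wu-Yuan \cite{WY} have recently obtained almost periodic
solutions. A paradifferential alternative to Nash-Moser schemes is developed by Alazard-Shao
\cite{AS} for hyperbolic systems. We know of no proof of Theorem \ref{thm:main} by a route
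different from that of \cite{mKdV}.

Fix a set $S^+$ of $\nu$ positive integers, the tangential sites, and let
$S:=S^+\cup(-S^+)$ and $S^c:=\Z\setminus(S\cup\{0\})$. Vectors of $\C^\nu$ are indexed by $S^+$.
We put
\[
\bj:=(j)_{j\in S^+},\qquad \bar\om:=(j^3)_{j\in S^+},\qquad D_S:=\diag(\bj),\qquad
\bA:=3\varsigma D_S(I-2U),
\]
where all the entries of the $\nu\times\nu$ matrix $U$ are $1$. The matrix $\bA$ is invertible,
because the eigenvalues of $I-2U$ lie in $\{1,1-2\nu\}$. The non-degeneracy condition of
\cite{mKdV} is
\begin{equation}\label{sites}
\frac2{2\nu-1}\sum_{i\in S^+}i^2\ \notin\
\big\{j^2+jk+k^2:\ j,k\in\Z\setminus S,\ j\ne k\big\}.
\end{equation}

\begin{theorem}[Baldi-Berti-Montalto]\label{thm:main}
Given integers $\nu\ge1$ and $\bar s\ge3$, there is $q=q(\nu,\bar s)$ with the following
property. Let $f\in C^q$ satisfy \eqref{order5}, and assume that
\begin{center}
{\rm(I)} $S$ satisfies \eqref{sites},\qquad or\qquad {\rm(II)} $f$ does not depend on $x$.
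\end{center}
Then there is a Cantor-like set $\mathcal C\subset\R^\nu_+$, of density $1$ at the origin,
such that for every $\xi\in\mathcal C$ the vector $\om=\bar\om+\bA\xi$, with components
$\om_j=j^3+3\varsigma j(\xi_j-2\sum_{i\in S^+}\xi_i)$, is diophantine, and \eqref{eq} has a solution
\[
u(t,x)=\sum_{j\in S^+}2\sqrt{\xi_j}\cos(\om_jt+jx)+u_1(\om t,x),\qquad
\|u_1\|_{H^{\bar s}(\T^{\nu+1})}\le C|\xi|^{2/3}=o(\sqrt{|\xi|}).
\]
This solution is linearly stable.
\end{theorem}

Let us make some comments.
\begin{enumerate}
\item Linear stability is proved in the form of a Floquet theorem. We complexify the phase space
and call $H^{\bar s}_\perp\subset H_0^{\bar s}$ the subspace spanned by the modes in $S^c$.
There is a strongly continuous family of isomorphisms
$\mU(\ph):\C^\nu\times\C^\nu\times H^{\bar s}_\perp\to H^{\bar s}_0$, $\ph\in\T^\nu$, uniformly
bounded together with their inverses, such that $h=\mU(\om t)(\psi,\eta,y)$ transforms the
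equation linearized at $u$ into
\begin{equation}\label{floquet}
\dot\psi=T\eta,\qquad\dot\eta=0,\qquad\dot y_k=\ii\lambda_ky_k,\quad\lambda_k\in\R,\ k\in S^c .
\end{equation}
The matrix $T$ is constant and the $\psi$-directions are tangent to the torus. Thus the actions
$\eta$ and the Sobolev norm of the normal component $y$ are conserved.
\item In case (II) the sites are arbitrary and the conclusion is the same as in case (I).
The solutions are then quasi-periodic traveling waves.
\item We make no attempt to optimize $q$ or the exponent $2/3$.
\end{enumerate}

We now describe the proof. We look for $u=\e w(\om t,x)$, where $w(\ph,x)$ is close to a solution
$v$ of the Airy equation and is a zero of a differential operator $F$. Let $L:=F'(w)$.

\medskip\noindent\emph{Making the tangential directions hyperbolic.}
The operator $L$ has a Jordan block in the directions $\pa_\ph v,\pa_\xi v$. In \cite{mKdV} this
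block is split off by a weak Birkhoff normal form, action-angle variables and the symplectic
decoupling of \cite{BB}. Every later transformation must then be adapted to the normal subspace.
We remove the block instead. At a solution, the tangent vectors $E=\pa_\ph w$ satisfy $LE=0$, and
the linearized actions $Ph$, proportional to $\Omega(E,h)$, satisfy $\om\cdot\pa_\ph(Ph)=PLh$.
Hence, when we solve $Lh=g$, the function $Ph$ is known in advance up to a constant, and an error
in the range of $E$ can be corrected afterwards. So we are free to add to $L$ an operator of
the form $BP+EQ$. We choose it so that the tangential block changes as follows:
\[
\e^2\begin{pmatrix}0&-\bA\\0&0\end{pmatrix}\quad\longrightarrow\quad
\e^2\begin{pmatrix}D_S&0\\0&-D_S\end{pmatrix}.
\]
The new tangential eigenvalues are real, distinct and nonzero. They create no small divisors,
and the modified operator can be diagonalized on the whole phase space.

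\medskip\noindent\emph{One change of variables.}
Since we never project on the normal modes, one explicit diffeomorphism of $\T^{\nu+1}$ makes the
leading coefficient of $L$ constant. The remaining term of order one is off-diagonal. A weight
in the matrix norm lets us treat it as a perturbation, with no further reduction.

\medskip\noindent\emph{One iteration.}
The solution and the diagonalizing matrix are two components of the same unknown. A single Newton
scheme replaces the reducibility scheme nested in a Nash-Moser scheme. Its starting point is given
by two explicit formulas, which replace the weak and the linear Birkhoff normal forms.

\medskip
Several ingredients are borrowed. The diffeomorphism of Section \ref{sec:diffeo} combines three
changes of variables of \cite{Airy}, which descend from Iooss-Plotnikov-Toland \cite{IPT}.
The computation of the resonances, and condition \eqref{sites}, come from \cite{mKdV}. The gain of
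two derivatives off the diagonal is Kuksin's \cite{K}, and our matrix norms are weighted versions
of those of \cite{BB2}. The identities for $E$ and $P$ and the approximate isotropy are standard;
see \cite{LGJV,BB}. Correcting a torus and its Floquet frame together is done in finite dimension
in \cite{LV,CFH}. Schemes that update the torus and the conjugating maps in one iteration appear,
for PDEs, in \cite{CFP} and in the recent preprint \cite{KG} on reversible Klein-Gordon equations.
The smoothing argument follows Moser \cite{M} and Zehnder \cite{Z}, and conservation of momentum
is used as in \cite{FGP}. We have not found the finite rank modification in the KAM literature.
It is an analogue of Brauer's shift of a known eigenvalue of a matrix \cite{Br}.

\paragraph{Notation.}
Averages are denoted by $\la\cdot\ra_x$, $\la\cdot\ra_\ph$, $\la\cdot\ra_{\ph,x}$.
For integer indices, $\la l\ra:=1+|l|$ and $\la l,j\ra:=1+|l|+|j|$.
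We write $\Dom:=\om\cdot\pa_\ph$ and $\vec1:=(1,\dots,1)$.
A row of $\nu$ functions, such as $\pa_\ph w$, acts on vectors of $\C^\nu$ by linear combination.

\section{Functional setting}

We fix $\delta\in(0,1/2)$ and $\tau:=2\nu+3$, and we replace $\xi$ by $\e^2\xi$. From now on
\[
\om=\bar\om+\e^2\bA\xi,\qquad
\xi\in\mO_0:=\big\{\xi\in[\delta,1]^\nu:\
|\om\cdot l|\ge\delta\e^2\la l\ra^{-\tau}\ \ \forall l\in\Z^\nu\setminus\{0\}\big\}.
\]
The constants $C$ may depend on $S,f,\bar s,\delta$, but not on $\e$, and $\e\le\e_0(\delta)$ is
small. All objects depend on $\xi$ in a compact set $\mO\subset\mO_0$. For a scalar function $c$,
let $|c|_\mO$ be the sum of its sup norm and its Lipschitz seminorm on $\mO$.

\paragraph{Functions.}
For $u=\sum u_{lj}e^{\ii(l\cdot\ph+jx)}$ and integer $s\ge0$ let
$\|u\|_s:=\sum_{l,j}\la l,j\ra^s|u_{lj}|_\mO$. Then
\begin{equation}\label{prod}
\|uu'\|_s\le C_s(\|u\|_s\|u'\|_0+\|u\|_0\|u'\|_s),\qquad
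\|\e^2\Dom^{-1}u\|_s\le C\|u\|_{s+2\tau+1}.
\end{equation}
Here $\Dom^{-1}$ acts on functions with zero $\ph$-average, and has values with zero $\ph$-average.

\paragraph{Matrices.}
An operator $A(\ph)$ on functions with zero $x$-average is described by its columns
$Ae^{\ii kx}=\sum_{l,j}A_{jk}(l)e^{\ii(l\cdot\ph+jx)}$, where $j,k\ne0$. We define
\[
\theta_{jk}:=\begin{cases}1&j=k,\\ \max\{|j|,|k|\}&j\neq k,\end{cases}\qquad
|A|^\pm_s:=\sum_{l\in\Z^\nu,\,d\in\Z}\la l,d\ra^s\sup_{j-k=d}\theta_{jk}^{\pm1}|A_{jk}(l)|_\mO .
\]
Thus the diagonal of $A$ has order $0$, while its off-diagonal part has order $-1$ for the norm
$|\cdot|^+_s$ and order $1$ for the weaker norm $|\cdot|^-_s$. For integers $j\ne k$,
\begin{equation}\label{cubes}
\tfrac34\theta_{jk}^2\le|j^3-k^3|\le3|j-k|\,\theta_{jk}^2 .
\end{equation}

\begin{lemma}\label{lem:matrix}
\begin{itemize}
\item[(i)] $|AB|^\pm_s+|BA|_s^\pm\le C_s(|A|^+_s|B|^\pm_0+|A|^+_0|B|^\pm_s)$.
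If $|A|_0^+\le\frac12$, then $|(I+A)^{-1}-I|^+_s\le C_s|A|_s^+$.
\item[(ii)] $|[\pa_x^3,A]|^-_s+|[\pa_x,A]|^-_s+|[\Dom,A]|^-_s\le C|A|^+_{s+1}$.
\item[(iii)] $\|Ah\|_s\le C_s(|A|^-_{s+1}\|h\|_1+|A|^-_1\|h\|_{s+1})$, and $A(\ph)$ has norm at
most $C_s|A|_s^+$ on $H^s_0$.
\item[(iv)] If $\la c\ra_x=0$, then $|\pa_x\circ c|^-_s\le\|c\|_s$. The operator
$A:h\mapsto u\,\Omega(u',h)$ satisfies
$|A|^+_s\le C_s(\|u\|_{s+1}\|u'\|_1+\|u\|_1\|u'\|_{s+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The weight is symmetric and $\theta_{jk}\le\theta_{ji}\theta_{ik}$ for nonzero $i,j,k$. Hence also
$\theta_{jk}^{-1}\le\theta_{ji}\theta_{ik}^{-1}$ and
$\theta_{jk}^{-1}\le\theta_{ji}^{-1}\theta_{ik}$. The product bound is then the usual one for
weighted convolutions in $\ell^1$. Likewise $|A^n|_s^+\le n^{s+1}(|A|_0^+)^{n-1}|A|_s^+$, which
sums the Neumann series. Item (ii) follows from \eqref{cubes}. Item (iii) follows from
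$|j|,\theta_{jk}\le|k|(1+|j-k|)$ and Young's inequality. In (iv), $\pa_x\circ c$ has zero diagonal
and entries $\ii jc_{l,j-k}$; for the second operator use $\theta_{jk}\le|j||k|$.
\end{proof}

\begin{lemma}[Composition]\label{lem:comp}
There is $\s_0=\s_0(\nu)$ such that the following holds for $s\geq 0$.
\begin{itemize}
\item[(i)] If $G\in C^{s+\s_0}(\T\times B)$, with $B$ a closed ball, $u$ takes values in $B$ and
$\|u\|_{\s_0}$ is bounded, then $\|G(x,u)\|_s\le C(1+\|u\|_{s+\s_0})$.
\item[(ii)] If $\Gamma=\mathrm{id}+\gamma$ with $\|\gamma\|_{\s_0}$ small, then $\Gamma$ is a
diffeomorphism of $\T^{\nu+1}$ and
$\|u\circ\Gamma^{\pm1}\|_s\le C(\|u\|_{s+\s_0}+\|u\|_{\s_0}\|\gamma\|_{s+\s_0})$.
\item[(iii)] The maps $u\mapsto G(x,u)$ and $(u,\gamma)\mapsto u\circ\Gamma^{\pm1}$ above are
Lipschitz from bounded sets for $\|\cdot\|_{s+\s_0}$ to $\|\cdot\|_s$.
\end{itemize}
\end{lemma}

\begin{proof}
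For fixed $\xi$ we use the following classical bounds \cite[Part II.2]{Ha}, \cite[Appendix A]{Ho},
valid for $s\ge1$ and $\gamma$ small in $C^1$:
\begin{gather*}
|G(x,u)|_{C^s}\le C|G|_{C^s}(1+|u|_{C^s}),\qquad
|\Gamma^{-1}-\mathrm{id}|_{C^s}\le C|\gamma|_{C^s},\\
|u\circ\Gamma|_{C^s}\le C(|u|_{C^s}+|u|_{C^1}|\gamma|_{C^s}).
\end{gather*}
Differences are estimated by integrating along segments $u_t,\Gamma_t$ the identities
\[
\pa_tG(x,u_t)=G_u(x,u_t)\dot u,\quad
\pa_t(u\circ\Gamma_t)=(\nabla u\circ\Gamma_t)\cdot\dot\Gamma,\quad
\pa_t\Gamma_t^{-1}=-\big((D\Gamma_t)^{-1}\dot\Gamma\big)\circ\Gamma_t^{-1}.
\]
Applied to two values of $\xi$, they bound the Lipschitz seminorms. The norm $\|\cdot\|_s$ controls
the Lipschitz norm with values in $C^s$, and is controlled by the one with values in $C^{s+\nu+2}$.
This gives (i) and (ii). The same identities, estimated by (i) and (ii), give (iii).
\end{proof}

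\paragraph{Two kinds of estimates.}
The letter $\s$ denotes a positive integer depending only on $\nu$, which we increase finitely many
times. In terms of its final value we set
\begin{equation}\label{indices}
s_0:=\bar s+2\s,\qquad s_1:=200\,\s s_0,\qquad q:=s_1+5 .
\end{equation}
Our unknown $z$ will stay bounded in $\|\cdot\|_{s_0}$. In low norms we need the exact powers of
$\e$, while in high norms a crude bound is enough.
\begin{itemize}
\item We write $X=O(\lambda)$ if $\|X\|_s\le C\lambda$ for $s\le s_0-\s$. For matrices we write
$O^\pm(\lambda)$, according to the norm.
\item We call $X=X(z)$ \emph{tame} if $\|X\|_s\le C\e^{-\s}(1+\|z\|_{s+\s})$ for $s\le s_1-\s$.
\end{itemize}
By \eqref{prod} and Lemmata \ref{lem:matrix}, \ref{lem:comp}, tameness is preserved by sums,
products, derivatives, averages and Fourier multipliers bounded by $C\e^{-2}\la l,j\ra^\s$. It is
also preserved by compositions and inversions whose arguments satisfy the low norm hypotheses of
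those lemmata. Each quantity that we call tame is defined by finitely many such operations.

\section{The approximate solution}\label{sec:approx}

By \eqref{order5} and Taylor's formula, $f^\e(x,u,p):=\e^{-5}f(x,\e u,\e p)$ is bounded in
$C^{q-5}$ on bounded sets, uniformly in $\e$. The function $\e w(\om t,x)$ solves \eqref{eq} if
$w$ is a real zero, with $\la w\ra_x=0$, of
\[
F(w):=\Dom w+w_{xxx}+\varsigma\e^2\pa_x(w^3)
-\e^3\pa_x\big[f^\e_u-\pa_x(f^\e_p)\big]=\Dom w-\pa_x\nabla H_\e(w).
\]
Here $f^\e$ is evaluated at $(x,w,w_x)$, and $H_\e(w):=\e^{-2}H(\e w)$.
With $\xi_{-j}:=\xi_j$ and $\ph_{-j}:=-\ph_j$, let
\[
v_j:=\sqrt{\xi_j}\,e^{\ii(\ph_j+jx)}\quad(j\in S),\qquad
v:=\sum_{j\in S}v_j=\sum_{j\in S^+}2\sqrt{\xi_j}\cos(\ph_j+jx).
\]
The approximate solution is the real trigonometric polynomial
\[
w_0:=v+\frac{\varsigma\e^2}3\sum
\frac{(j_1+j_2+j_3)\,v_{j_1}v_{j_2}v_{j_3}}{(j_1+j_2)(j_1+j_3)(j_2+j_3)},
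\]
where the sum runs over the $j_1,j_2,j_3\in S$ for which the denominator is nonzero.
The approximate Floquet frame is the matrix $\Phi_0$ with columns
\begin{align*}
\phi^0_j&:=\pa_{\ph_j}w_0,\qquad\phi^0_{-j}:=\pa_{\xi_j}w_0&&(j\in S^+),\\
\phi^0_k&:=e^{\ii kx}\Big(1+\varsigma\e^2\sum_{j_1,j_2\in S,\ j_1+j_2\ne0}
\frac{(k+j_1+j_2)\,v_{j_1}v_{j_2}}{(j_1+j_2)(j_1+k)(j_2+k)}\Big)&&(k\in S^c).
\end{align*}
The denominators do not vanish, because $k\notin S=-S$. Let $\Phi_*$ be the value of $\Phi_0$ at
$\e=0$. It is the identity on the normal modes, and it maps $e^{\pm\ii jx}$, $j\in S^+$, to the
basis $\pa_{\ph_j}v,\pa_{\xi_j}v$ of their span. The entries of $\Phi_0$ vanish for large
$\la l,j-k\ra$, and the coefficients in the last sum are at most $C/|k|$. Therefore, for every $s$,
\begin{equation}\label{Phi0}
|\Phi_*^{\pm1}|_s^+\le C_s,\qquad|\Phi_0-\Phi_*|_s^+\le C_s\e^2 .
\end{equation}

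\begin{lemma}\label{lem:approx}
Let $L_0:=\Dom+\pa_x^3+3\varsigma\e^2\pa_x\circ v^2$ and
$\bar c:=3\varsigma\la v^2\ra_x=6\varsigma\,\vec1\cdot\xi$. Then
\[
F(w_0)=O(\e^3),\qquad L_0\pa_\ph w_0=O(\e^4),\qquad
L_0\pa_\xi w_0=-\e^2\pa_\ph v\,\bA+O(\e^4),
\]
and the matrix with columns $(L_0+\ii k^3-\ii\e^2\bar ck)\phi^0_k$, $k\in S^c$, is $O^-(\e^4)$.
\end{lemma}

\begin{proof}
We use the identity $j_1^3+j_2^3+j_3^3-(j_1+j_2+j_3)^3=-3(j_1+j_2)(j_1+j_3)(j_2+j_3)$.
It shows that $(\bar\om\cdot\pa_\ph+\pa_x^3)w_0$ cancels all the monomials of
$\varsigma\e^2\pa_x(v^3)$ except those with two opposite indices. Their sum is
\[
\varsigma\e^2\sum_{j\in S}\ii j\,(6\,\vec1\cdot\xi-3\xi_j)\,v_j=-\e^2(\bA\xi)\cdot\pa_\ph v,
\]
and it is cancelled by $(\om-\bar\om)\cdot\pa_\ph v$. Hence
$\Dom w_0+\pa_x^3w_0+\varsigma\e^2\pa_x(w_0^3)$ is $\e^4$ times a trigonometric polynomial which is
smooth in $(\e,\xi)$. This proves the first estimate. The next two follow by differentiating in
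$\ph$ and $\xi$, since $\pa_\xi\om=\e^2\bA$.

The same identity with $j_3=k$ gives
\[
(\bar\om\cdot\pa_\ph+\pa_x^3+\ii k^3)\phi^0_k
=-3\varsigma\e^2\pa_x\big((v^2-\la v^2\ra_x)e^{\ii kx}\big).
\]
So the $k$-th column equals
$\e^2(\bA\xi\cdot\pa_\ph+3\varsigma\pa_x\circ v^2-\ii\bar ck)(\phi^0_k-e^{\ii kx})$.
These columns form a band matrix with entries bounded by $C\e^4$.
\end{proof}

\section{The linearized operator}\label{sec:lin}

In this section $w$ is real, $\la w\ra_x=0$ and $\|w-w_0\|_{s_0}\le\e^{1/3}$. We put
$\epsilon_w:=\e+\|w-v\|_{s_0}\le2\e^{1/3}$. The linearized operator is
\[
L:=F'(w)=\Dom+\pa_x(\pa_x\,a\,\pa_x+b),\qquad a:=1+\e^3f^\e_{pp},\quad
b:=3\varsigma\e^2w^2-\e^3\big(f^\e_{uu}-\pa_x(f^\e_{up})\big).
\]
If $w+h$ satisfies the same assumptions, Lemma \ref{lem:comp} gives
\begin{equation}\label{taylor}
Lh=O(\|h\|_{s_0}),\qquad F(w+h)-F(w)-Lh=O(\e^2\|h\|_{s_0}^2).
\end{equation}
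Since $\pa_xa\pa_x+b$ is symmetric,
\begin{equation}\label{ham}
\Dom\Omega(h,h')=\Omega(Lh,h')+\Omega(h,Lh').
\end{equation}

\subsection{Reduction at the order $\pa_{xxx}$}\label{sec:diffeo}

We define, in this order,
\begin{gather*}
\rho_0:=\la a^{-1/3}\ra_x^{-3},\qquad m:=\la\rho_0\ra_\ph,\qquad\rho:=\rho_0/m,\qquad
\alpha:=\Dom^{-1}(\rho-1),\\
J:=(\rho_0/a)^{1/3},\qquad\beta_1:=\pa_x^{-1}(J-1),\qquad c_1:=\Dom\beta_1+(aJ_x)_x+bJ,\\
m_1:=\la Jc_1\ra_{\ph,x},\qquad\beta:=\beta_1+\Dom^{-1}\big(m_1\rho-\la Jc_1\ra_x\big).
\end{gather*}
The inverses are well defined because $\la\rho\ra_\ph=\la J\ra_x=1$. Note that $\rho=1+\Dom\alpha$
and $J=1+\beta_x$. Finally let
\[
\Gamma(\ph,x):=\big(\ph+\om\alpha(\ph),\,x+\beta(\ph,x)\big),\qquad
\mT h:=J\cdot(h\circ\Gamma),\qquad E:=\mT^{-1}\pa_\ph w .
\]

\begin{lemma}\label{lem:diffeo}
The map $\Gamma$ is a diffeomorphism, $\Omega(\mT h,\mT h')=\Omega(h,h')\circ\Gamma$, and
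\begin{equation}\label{conj}
L\mT=\rho\,\mT\mL,\qquad\mL:=\Dom+m\pa_x^3+\pa_x\circ c,\qquad\la c\ra_x=m_1,
\end{equation}
for a real function $c$. All these functions are tame, and
\[
\alpha,\ \beta,\ E-\pa_\ph v=O(\epsilon_w),\qquad m-1=O(\e^3),\qquad
c-3\varsigma\e^2v^2=O(\e^2\epsilon_w).
\]
If $w$ is replaced by $w'$, then $\e^{-2}m$, $\e^{-2}c$ and $E$ change by $O(\|w-w'\|_{s_0})$.
\end{lemma}

\begin{proof}
The quantities $m-1$, $\rho-1$, $J-1$, $\beta_1$ are $O(\e^3)$, and
$c_1=3\varsigma\e^2v^2+O(\e^2\epsilon_w)$. Since $\la v^2\ra_x$ does not depend on $\ph$, we get
$m_1\rho-\la Jc_1\ra_x=O(\e^2\epsilon_w)$. By \eqref{prod}, $\alpha,\beta=O(\epsilon_w)$, so
Lemma \ref{lem:comp} applies to $\Gamma$. The formula for $\Omega$ follows from
$\mT\chi_x=\pa_x(\chi\circ\Gamma)$.

We have $L\pa_x=\pa_xM$ with $M:=\Dom+\pa_xa\pa_x^2+b\pa_x$. By the chain rule,
\begin{align*}
M(\chi\circ\Gamma)={}&\rho\,(\Dom\chi)\circ\Gamma+aJ^3\,\chi_{xxx}\circ\Gamma
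+J^{-1}(aJ^3)_x\,\chi_{xx}\circ\Gamma\\
&+\big(\Dom\beta+(aJ_x)_x+bJ\big)\,\chi_x\circ\Gamma .
\end{align*}
Now $aJ^3=m\rho$ does not depend on $x$. Hence
$M(\chi\circ\Gamma)=\rho\,(\Dom\chi+m\chi_{xxx}+c\chi_x)\circ\Gamma$, where $c$ is defined by
\[
c\circ\Gamma=m_1+\rho^{-1}\big(c_1-\la Jc_1\ra_x\big).
\]
Differentiating in $x$ we obtain \eqref{conj}, since
$\la c\ra_x\circ\Gamma=\la J\,(c\circ\Gamma)\ra_x=m_1$. The bounds for $c$ and $E$ follow from
Lemma \ref{lem:comp}(iii). When $w$ varies, $a$ and $b$ change by $O(\e^2\|w-w'\|_{s_0})$, and so do
$m,\rho,J,c_1,m_1$. Then $\Gamma$ changes by $O(\|w-w'\|_{s_0})$, and Lemma \ref{lem:comp}(iii)
gives the last claim.
\end{proof}

\subsection{The tangential directions}

The operator $\mL$ also satisfies \eqref{ham}. We define the linearized actions
\[
Ph:=\big(j\,\Omega(E_j,h)\big)_{j\in S^+},
\]
which are functions of $\ph$, and we write $F=F(w)$ and $\erf:=\e^{-2}\|F\|_{s_0}$.

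\begin{lemma}\label{lem:EP}
The row $Y:=\mL E$ is $O(\e^2\erf)$. For all $\psi=\psi(\ph)$ and $h=h(\ph,x)$,
\begin{equation}\label{EP}
\mL(E\psi)=E\,\Dom\psi+Y\psi,\qquad\Dom(Ph)=P\mL h+\big(j\,\Omega(Y_j,h)\big)_{j\in S^+}.
\end{equation}
Moreover $PE=O(\erf)$, and $g:=-\mT^{-1}(F/\rho)$ satisfies $\la Pg\ra_\ph=0$.
\end{lemma}

\begin{proof}
Since $L\pa_\ph w=\pa_\ph F$, we have $Y=\mT^{-1}(\pa_\ph F/\rho)$. The identities \eqref{EP} are the
Leibniz rule and \eqref{ham}. Write $\pa_j=\pa_{\ph_j}$. The function
\[
\Omega(E_i,E_j)\circ\Gamma=\Omega(\pa_iw,\pa_jw)
=\tfrac12\big(\pa_i\Omega(w,\pa_jw)-\pa_j\Omega(w,\pa_iw)\big)
\]
has zero average. By \eqref{ham} its $\Dom$-derivative is
$\Omega(\pa_iF,\pa_jw)+\Omega(\pa_iw,\pa_jF)=O(\e^2\erf)$. Thus $PE=O(\erf)$.
Finally, the map $\ph\mapsto\ph+\om\alpha(\ph)$ has Jacobian $\rho$, so
\[
-\la\Omega(E_j,g)\ra_\ph=\la\Omega(\pa_jw,F)\ra_\ph
=\big\la\Omega(\pa_jw,\Dom w)+\pa_j(H_\e(w))\big\ra_\ph=0.\qedhere
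\]
\end{proof}

A direct computation gives $j\,\Omega(\pa_{\ph_j}v,\pa_{\xi_i}v)=\delta_{ij}$ and
$\Omega(\pa_{\ph_j}v,\pa_{\ph_i}v)=0$. Hence $P\pa_\xi v=I+O(\epsilon_w)$, and we can set
\[
V:=\pa_\xi v\,(P\pa_\xi v)^{-1}=\pa_\xi v+O(\epsilon_w),\qquad\text{so that}\quad PV=I .
\]
Let $Q=Q(\ph)$ be the $\C^\nu$-valued linear map on functions of $x$ determined by
\[
Q\,\pa_\ph v=D_S,\qquad Q\,\pa_\xi v=\bA,\qquad Qe^{\ii kx}=0\quad(k\in S^c).
\]
It does not depend on $w$. The operator that we shall diagonalize is
\begin{equation}\label{M}
\mM:=\mL+K,\qquad K:=\e^2(EQ-VD_SP).
\end{equation}
By Lemmata \ref{lem:matrix}(iv) and \ref{lem:diffeo}, $K$ is tame and changes by
$O^+(\e^2\|w-w'\|_{s_0})$ with $w$. Also $K=K_*+O^+(\e^2\epsilon_w)$, where $K_*$ vanishes on the
normal modes and
\begin{equation}\label{Kstar}
K_*\pa_\ph v=\e^2\pa_\ph v\,D_S,\qquad K_*\pa_\xi v=\e^2(\pa_\ph v\,\bA-\pa_\xi v\,D_S).
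\end{equation}

\section{The nonlinear functional setting}

Our unknown is $z=(w,\Phi,r)$, where $\Phi$ is a matrix and $r=(r_j)_{j\ne0}$ is a complex
sequence. Its norm is $\|z\|_s:=\|w\|_s+|\Phi|_s^++\sup_j|r_j|_\mO$. We associate with $z$ the
numbers
\[
\mu_j:=\e^2r_j\ \ (j\in S),\qquad\mu_j:=\ii(-mj^3+m_1j)+\e^2r_j\ \ (j\in S^c),\qquad\mu_0:=0,
\]
where $m,m_1$ are those of $w$, and the matrix $\Lambda:=\diag_{j\ne0}(\mu_j)$. We want to solve
\begin{equation}\label{system}
F(w)=0,\qquad\mE(z):=\mM\Phi-\Phi(\Dom+\Lambda)=0 .
\end{equation}
The $k$-th column of $\mE$ is $(\mM-\mu_k)\phi_k$, where $\phi_k:=\Phi e^{\ii kx}$.

The starting point is $z_0:=(w_0,\Phi_0,r^0)$, with $r^0_j:=j$ for $j\in S$ and $r^0_j:=0$
otherwise. We call $z$ \emph{admissible} if $w$ is real, $\la w\ra_x=0$ and
$\|z-z_0\|_{s_0}\le\e^{1/3}$. In that case $\Phi=\Phi_*+O^+(\e^{1/3})$, so $\Phi^{-1}$ is tame and
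$O^+(1)$ by \eqref{Phi0} and Lemma \ref{lem:matrix}(i).

\begin{remark}[Translation invariance]\label{rem:mom}
Let $j^*:=j$ for $j\notin S$ and $j^*:=0$ for $j\in S$. For $y\in\R$, let $\mathsf S_y$ and
$\mathsf S^*_y$ multiply $e^{\ii(l\cdot\ph+jx)}$ by $e^{\ii(j-\bj\cdot l)y}$ and by
$e^{\ii(j^*-\bj\cdot l)y}$, respectively. Thus $\mathsf S_y$ is the translation
$(\ph,x)\mapsto(\ph-\bj y,x+y)$. In case (II) we include in the definition of admissibility the
conditions
\[
\mathsf S_yw=w,\qquad\mathsf S_y\Phi=\Phi\,\mathsf S_y^*\qquad\forall y,
\]
which hold for $z_0$. Then $F(w)$ and all the functions of Section \ref{sec:lin} are invariant,
and $\mT,P,Q,\mM$ commute with $\mathsf S_y$. Consequently $\Phi^{-1}\mE$ commutes with
$\mathsf S^*_y$, the function $\Phi^{-1}h$ is fixed by $\mathsf S_y^*$ when $h$ is invariant, and
$Q\phi_k$ has only harmonics with $\bj\cdot l=-k^*$. These are the only objects that we shall
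divide by $\ii\om\cdot l+\mu_j-\mu_k$. So in case (II) \emph{we consider only the triples $(l,j,k)$
with $j^*-k^*=\bj\cdot l$}. The corrections of Sections \ref{sec:inv} and \ref{sec:red}, and their
Fourier truncations, preserve the two conditions.
\end{remark}

\begin{lemma}\label{lem:E}
On admissible points $F$ and $\mE$ are tame, the latter for $|\cdot|_s^-$, and
\begin{equation}\label{Elip}
\mE(z)-\mE(z')=O^-\big(\e^2\|w-w'\|_{s_0}+|\Phi-\Phi'|^+_{s_0}+\sup\nolimits_j|r_j-r_j'|_\mO\big).
\end{equation}
Moreover $\mE(z_0)=O^-(\e^3)$.
\end{lemma}

\begin{proof}
Let $\Lambda_1:=m\pa_x^3+m_1\pa_x$, and let $\Pi_S$ be the projector on the modes in $S$. Then
\[
\mE=[\Dom+\Lambda_1,\Phi]+\Phi\Lambda_1\Pi_S+\big(\pa_x\circ(c-m_1)+K\big)\Phi-\e^2\Phi\diag(r).
\]
Lemmata \ref{lem:matrix} and \ref{lem:diffeo} give tameness and \eqref{Elip}. At $z_0$ we have
$\epsilon_w\le C\e$. So, up to $O^-(\e^3)$, we may replace $(m,m_1,c)$ by
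$(1,\e^2\bar c,3\varsigma\e^2v^2)$, which turns $\mL$ into $L_0$, and $K\Phi_0$ by $K_*\Phi_*$.
The resulting matrix is $O^-(\e^4)$ by Lemma \ref{lem:approx}, \eqref{Kstar} and the choice
of $r^0$.
\end{proof}

We call $z$ \emph{non-resonant} on $\mO$ if, for all $\xi\in\mO$,
\begin{equation}\label{melnikov}
|\om\cdot l+\operatorname{Im}(\mu_j-\mu_k)|\ge\delta\e^2\theta_{jk}^2\la l\ra^{-\tau}
\qquad\forall l\in\Z^\nu,\quad j,k\in\Z\setminus S,\quad j\ne k .
\end{equation}
No condition is imposed on the tangential sites.

\begin{lemma}\label{lem:div}
Let $z$ be admissible and non-resonant. For $j,k\in\Z$ and $(l,j)\ne(0,k)$,
\[
\big|(\ii\om\cdot l+\mu_j-\mu_k)^{-1}\big|_\mO
\le C\e^{-2}\theta_{jk}^{-2}\la l,j-k\ra^{2\tau+1}.
\]
\end{lemma}

\begin{proof}
By \eqref{cubes}, the divisor has Lipschitz seminorm at most $C\e^2\theta_{jk}^2\la l,j-k\ra$.
So it is enough to bound its modulus from below by $C^{-1}\e^2\theta_{jk}^2\la l\ra^{-\tau}$.
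For $j=k$ this holds because $\mO\subset\mO_0$, and for distinct $j,k\notin S$ it is
\eqref{melnikov}. Let $j\neq k$ with at least one of them in $S$. Then $r_j^0-r_k^0$ is a nonzero
integer, so the real part of the divisor has modulus at least $\e^2/2$. This suffices if
$\theta_{jk}^2\le C\la l\ra$. Otherwise, for $C$ large, the other index is large and the imaginary
part has modulus at least $\frac12\theta_{jk}^3-C'\la l\ra\ge\theta_{jk}^2$.
\end{proof}

\begin{theorem}\label{thm:tech}
For $\e\le\e_0(\delta)$ there are a compact set $\mO_\infty\subset\mO_0$ and an admissible,
non-resonant solution $z_\infty$ of \eqref{system} on $\mO_\infty$. Moreover
$|[0,1]^\nu\setminus\mO_\infty|\le C_*\delta$, where $C_*$ depends only on $S$.
\end{theorem}

This theorem is proved in Sections \ref{sec:inv}--\ref{sec:NM}. In the next two sections $z$ is
admissible and non-resonant, and
\[
\erf=\e^{-2}\|F(w)\|_{s_0},\qquad\ere:=\e^{-2}|\mE(z)|^-_{s_0}.
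\]

\section{Approximate inverse}\label{sec:inv}

Let $\mG:=\Phi(\Dom+\Lambda)^{-1}\Phi^{-1}$. By Lemma \ref{lem:div} with $k=0$, and since
$\mM\mG=I+\mE(\Dom+\Lambda)^{-1}\Phi^{-1}$,
\begin{equation}\label{G}
h=O(\e^2\lambda)\quad\Longrightarrow\quad\mG h=O(\lambda),\qquad\mM\mG h=h+O(\e^2\lambda\ere).
\end{equation}
For $j\in S^+$ we have $V_j=\phi_{-j}+O(\e^{1/3})$, $\e^2\mG\phi_{-j}=\phi_{-j}/r_{-j}$ and
$r_{-j}=-j+O(\e^{1/3})$. Therefore
\begin{equation}\label{twist}
Z:=-\e^2\mG(VD_S)=\pa_\xi v+O(\e^{1/3}),\qquad\tw:=\la QZ\ra_\ph=\bA+O(\e^{1/3}).
\end{equation}
In particular $\tw^{-1}=O(1)$.

\begin{proposition}\label{prop:inv}
There is a real tame function $\widehat w=O(\erf)$, with $\la\widehat w\ra_x=0$, such that
$F(w)+L\widehat w=O(\e^2\erf(\ere+\erf))$.
\end{proposition}

\begin{proof}
Let $g=O(\e^2\erf)$ be as in Lemma \ref{lem:EP}. Since $\la Pg\ra_\ph=0$, we can define
\[
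\eta_0:=\Dom^{-1}Pg,\qquad h_0:=\mG(g-\e^2VD_S\eta_0),\qquad\bar\eta:=-\tw^{-1}\la Qh_0\ra_\ph .
\]
Then $\eta:=\eta_0+\bar\eta$ and $h_1:=h_0+Z\bar\eta$ satisfy
\[
\Dom\eta=Pg,\qquad h_1=\mG(g-\e^2VD_S\eta),\qquad\la Qh_1\ra_\ph=0 .
\]
We set
\[
h:=h_1+\e^2E\,\Dom^{-1}Qh_1 .
\]
All these quantities are tame and $O(\erf)$. Write $\simeq$ for equality up to
$O(\e^2\erf(\ere+\erf))$, and let $\zeta:=Ph_1-\eta$. By \eqref{G} and \eqref{M},
\begin{equation}\label{Lh1}
\mL h_1\simeq g+\e^2VD_S\zeta-\e^2EQh_1 .
\end{equation}
We apply $P$ and use \eqref{EP}, $PV=I$ and $PE=O(\erf)$. This gives
$\Dom Ph_1\simeq Pg+\e^2D_S\zeta$, that is,
\[
(\Dom-\e^2D_S)\zeta\simeq0 .
\]
Since $|(\ii\om\cdot l-\e^2j)^{-1}|_\mO\le C\e^{-2}\la l\ra$ for $j\in S^+$, we obtain
$\e^2\zeta\simeq0$. By \eqref{EP} and \eqref{Lh1},
\[
\mL h\simeq\mL h_1+\e^2EQh_1\simeq g .
\]
Then \eqref{conj} gives $L\mT h\simeq-F(w)$. As $L$ and $F(w)$ are real, we take
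$\widehat w:=\operatorname{Re}\mT h$.
\end{proof}

\section{The reducibility step}\label{sec:red}

\begin{proposition}\label{prop:red}
There are tame corrections $\widehat\Phi=O^+(\ere)$ and $\widehat r=O(\ere)$ such that
$\mE(w,\Phi+\widehat\Phi,r+\widehat r)=O^-(\e^2\ere^2)$.
\end{proposition}

\begin{proof}
Let $R:=\Phi^{-1}\mE=O^-(\e^2\ere)$, and define
\[
\widehat r_j:=\e^{-2}R_{jj}(0),\qquad X_{jj}(0):=0,\qquad
X_{jk}(l):=-\frac{R_{jk}(l)}{\ii\om\cdot l+\mu_j-\mu_k}\quad\text{otherwise}.
\]
The factor $\theta_{jk}^{-2}$ in Lemma \ref{lem:div} gives
$|X|^+_s\le C\e^{-2}|R|^-_{s+2\tau+1}$, so $X$ is tame and $O^+(\ere)$. Put $\widehat\Phi:=\Phi X$.
Since $[\Dom+\Lambda,X]=\e^2\diag(\widehat r)-R$, we find
\[
\mM\Phi(I+X)-\Phi(I+X)\big(\Dom+\Lambda+\e^2\diag(\widehat r)\big)
=\mE X-\e^2\widehat\Phi\diag(\widehat r).
\]
The right-hand side is $O^-(\e^2\ere^2)$ by Lemma \ref{lem:matrix}(i).
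\end{proof}

\section{The Nash-Moser iteration}\label{sec:NM}

Let $t_n:=\e^{(4/3)^n/16}$. Let $\Pi_N$ keep the harmonics $\la l,j\ra\le N$ of $w$ and the entries
$\la l,j-k\ra\le N$ of $\Phi$, and leave $r$ unchanged. Suppose that $z_n$ is admissible on $\mO_n$.
We let $\mO_{n+1}$ be the compact set of the $\xi\in\mO_n$ at which $z_n$ satisfies
\eqref{melnikov}. On $\mO_{n+1}$ we define
\[
z_{n+1}:=z_n+\Pi_{1/t_n}\widehat z,\qquad\widehat z:=(\widehat w,\widehat\Phi,\widehat r),
\]
where the corrections are those of Propositions \ref{prop:inv} and \ref{prop:red} at $z_n$.

\begin{proposition}\label{prop:NM}
For all $n\ge0$, with norms taken on $\mO_n$:
\begin{itemize}
\item[$(\mathcal P1)_n$] $z_n$ is admissible, and $\|z_n-z_{n-1}\|_{s_0}\le t_{n-1}^7$ if $n\ge1$;
\item[$(\mathcal P2)_n$] $\|F(w_n)\|_0\le\e^2t_n^{15}$ and $|\mE(z_n)|^-_0\le\e^2t_n^9$;
\item[$(\mathcal P3)_n$] $\|z_n\|_{s_1}\le t_n^{-54\s}$.
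\end{itemize}
\end{proposition}

\begin{proof}
For $n=0$ use \eqref{Phi0} and Lemmata \ref{lem:approx} and \ref{lem:E}. Assume the claims for $n$
and write $t:=t_n$. Then $t^{16}\le\e$, and any positive power of $t$ absorbs the constants.

\smallskip\noindent\textsc{Step 1:} \emph{High norms.}
The quantities $\e^{-2}F(w_n)$, $\e^{-2}\mE(z_n)$ and $\widehat z$ are tame. By $(\mathcal P3)_n$,
their norms of index $s_1-\s$ are at most $Ct^{-70\s}$. Hence
\[
\|z_{n+1}\|_{s_1}\le Ct^{-71\s}\le t^{-72\s}=t_{n+1}^{-54\s},
\]
which is $(\mathcal P3)_{n+1}$. By \eqref{indices} we also get
\begin{equation}\label{tail}
\|\widehat z-\Pi_{1/t}\widehat z\|_{s_0}\le Ct^{s_1-s_0-71\s}\le t^{100}\le\e^2t^{68}.
\end{equation}

\noindent\textsc{Step 2:} \emph{Size of the correction.}
H\"older's inequality gives $\|X\|_{s_0}\le\|X\|_0^{1-\lambda}\|X\|_{s_1-\s}^\lambda$ with
$\lambda:=s_0/(s_1-\s)$, and likewise for matrices. By \eqref{indices},
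$\lambda(15+70\s)\le\frac12$. So, for the quantities of Step 1 and their components, a bound
$Ct^\kappa$ in the norm of index $0$, with $0\le\kappa\le15$, implies a bound $Ct^{\kappa-1/2}$ in
the norm of index $s_0$. Thus $(\mathcal P2)_n$ gives $\erf\le t^{14}$ and $\ere\le t^8$. Then
Propositions \ref{prop:inv} and \ref{prop:red} give
\[
\|\widehat w\|_{s_0}\le t^{13},\qquad\|\widehat z\|_{s_0}\le t^7 .
\]
Since $\sum_nt_n^7\le\e^{1/3}$, we obtain $(\mathcal P1)_{n+1}$. For the same reason
$(w_n,\Phi_n+\widehat\Phi,r_n+\widehat r)$ is admissible.

\smallskip\noindent\textsc{Step 3:} \emph{The new errors.}
By Proposition \ref{prop:inv}, \eqref{taylor} and \eqref{tail},
\[
\e^{-2}\|F(w_{n+1})\|_0\le C(t^{22}+t^{26}+t^{68})\le t^{20}=t_{n+1}^{15}.
\]
By Proposition \ref{prop:red}, \eqref{Elip} and \eqref{tail},
\[
\e^{-2}|\mE(z_{n+1})|_0^-\le C(t^{16}+t^{13}+t^{68})\le t^{12}=t_{n+1}^9.\qedhere
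\]
\end{proof}

On $\mO_\infty:=\bigcap_n\mO_n$ the sequence $z_n$ converges in $\|\cdot\|_{s_0}$ to an admissible
point $z_\infty$. The conditions \eqref{melnikov} pass to the limit, and $z_\infty$ solves
\eqref{system} by $(\mathcal P2)_n$, \eqref{taylor} and \eqref{Elip}. The next lemma concludes the
proof of Theorem \ref{thm:tech}. In it, $c_*$ and $C_*$ denote positive constants depending only
on $S$.

\begin{lemma}[Measure]
For $\e\le\e_0(\delta)$ one has $|[0,1]^\nu\setminus\mO_\infty|\le C_*\delta$.
\end{lemma}

\begin{proof}
Since $\om\cdot l=\bar\om\cdot l+\e^2\bA^Tl\cdot\xi$ and $\bA$ is invertible,
$|[0,1]^\nu\setminus\mO_0|\le C_*\delta$.

Fix a triple $(l,j,k)$ as in \eqref{melnikov}. Let $d_n:=\om\cdot l+\operatorname{Im}(\mu_j-\mu_k)$,
computed at $z_n$, and let $\vartheta:=\delta\e^2\theta_{jk}^2\la l\ra^{-\tau}$.
By Lemma \ref{lem:diffeo} and $(\mathcal P1)_n$,
\[
d_n=\bar\om\cdot l-j^3+k^3+\e^2(\kappa\cdot\xi+e_n),\qquad
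\kappa:=3\varsigma\big[(I-2U)D_Sl+2(j-k)\vec1\,\big]\in\Z^\nu,
\]
where
\[
|e_n|_{\mO_n}\le C\e^{1/3}|j^3-k^3|,\qquad|e_n-e_{n-1}|\le Ct_{n-1}^7|j^3-k^3| .
\]
Suppose that the resonant set $R_n:=\{\xi\in\mO_n:|d_n|<\vartheta\}$ is not empty.
By \eqref{cubes},
\begin{equation}\label{jkl}
\tfrac34\theta_{jk}^2\le|j^3-k^3|\le C_*|l| .
\end{equation}

We claim that $|\kappa|\ge c_*|l|$. For large $|l|$ this holds because $|j-k|\le C_*|l|^{1/2}$.
Only finitely many triples remain. For them $\bar\om\cdot l=j^3-k^3$ when $\e$ is small, and it
suffices to show that $\kappa\ne0$. If $\kappa=0$, then $(I-2U)\vec1=(1-2\nu)\vec1$ gives
$D_Sl=\frac{2(j-k)}{2\nu-1}\vec1$. Hence
\[
j^3-k^3=\bar\om\cdot l=\frac{2(j-k)}{2\nu-1}\sum_{i\in S^+}i^2,\qquad
\bj\cdot l=\frac{2\nu}{2\nu-1}(j-k).
\]
In case (I) the first equality contradicts \eqref{sites}. In case (II) the second one contradicts
$\bj\cdot l=j-k\ne0$; see Remark \ref{rem:mom}. The claim is proved.

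By the claim and \eqref{jkl}, $|d_n(\xi)-d_n(\xi')|\ge\frac12c_*\e^2|l||\xi-\xi'|$ whenever
$\xi-\xi'$ is parallel to $\kappa$. By Fubini's theorem, for every interval $\mathcal I$,
\[
|\{\xi\in\mO_n:d_n\in\mathcal I\}|\le C_*|\mathcal I|\,\e^{-2}|l|^{-1}.
\]
In particular $|R_n|\le C_*\delta|l|^{-\tau}$. If $n\ge1$, then $|d_{n-1}|\ge\vartheta$ on $\mO_n$,
so on $R_n$ we have $\vartheta-C\e^2t_{n-1}^7|l|\le|d_n|<\vartheta$. Thus also
$|R_n|\le Ct_{n-1}^7$, and the geometric mean of the two bounds gives
$|R_n|\le Ct_{n-1}^3|l|^{-\tau/2}$. By \eqref{jkl}, at most $C_*|l|$ pairs $(j,k)$ contribute for
each $l$. Since $\tau/2-1>\nu$, we conclude that
\[
|\mO_0\setminus\mO_\infty|\le C_*\delta+C\sum_{n\ge0}t_n^3\le2C_*\delta.\qedhere
\]
\end{proof}

\section{Linear stability}

We work at $z=z_\infty$ and pass from $\mM$ back to $\mL$. Now $\erf=\ere=0$, so $\mL E=0$ and
$PE=0$. By \eqref{EP} and \eqref{M},
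\[
P\mM=(\Dom-\e^2D_S)P .
\]
We apply $P$ to the equations $\mM\phi_k=\mu_k\phi_k$, $k\in S^c$, and $\mM Z=-\e^2VD_S$; see
\eqref{twist}. Since $|\operatorname{Re}\mu_k|\le\e^{7/3}$, the operators $\Dom-\e^2D_S-\mu_k$ and
$\Dom-\e^2D_S$ are injective. We find $P\phi_k=0$ and $PZ=I$, whence
\[
\mL\phi_k=\mu_k\phi_k-\e^2EQ\phi_k,\qquad\mL Z=-\e^2EQZ .
\]
By \eqref{EP}, the functions
\[
\tilde\phi_k:=\phi_k+\e^2E(\Dom-\mu_k)^{-1}Q\phi_k,\qquad
\tilde Z:=Z+\e^2E\,\Dom^{-1}(QZ-\tw)
\]
satisfy
\begin{equation}\label{frame}
\mL E=0,\qquad\mL\tilde Z=-\e^2E\tw,\qquad\mL\tilde\phi_k=\mu_k\tilde\phi_k .
\end{equation}

Let $\Psi$ be the matrix with columns $E_j$ and $\tilde Z_j$ in the places $j$ and $-j$, for
$j\in S^+$, and $\tilde\phi_k$ in the place $k\in S^c$. We claim that
\begin{equation}\label{Psi}
\Psi=\Phi_*+O^+(\e^{1/3}).
\end{equation}
For the tangential columns this follows from Lemma \ref{lem:diffeo} and \eqref{twist}.
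For $k\in S^c$, the vector $Q\phi_k=Q(\Phi-\Phi_*)e^{\ii kx}$ involves only the rows $j\in S$ of
$\Phi-\Phi_*$. Hence
\[
\sum_{l\in\Z^\nu,\,k\in S^c}\la l,k\ra^{s_0}|(Q\phi_k)_l|_\mO\le C\e^{1/3}.
\]
By Lemma \ref{lem:div} with $j=0$, the columns $\tilde\phi_k-\phi_k$ form a finite sum of operators
as in Lemma \ref{lem:matrix}(iv), of size $O^+(\e^{1/3})$. This proves \eqref{Psi}. So
$\Psi(\ph)^{\pm1}$ are uniformly bounded on $H_0^s$ for $s\le\bar s$.

Next we show that the normal exponents are purely imaginary. Let
\[
n_k(\ph):=\ii k\,\Omega\big(\tilde\phi_k,\overline{\tilde\phi_k}\big)
=\sum_{j\ne0}\frac kj\,|\Psi_{jk}(\ph)|^2,\qquad k\in S^c .
\]
By \eqref{Psi} and $|k/j|\le\theta_{jk}$, we have $|n_k-1|\le C\e^{1/3}$. Since $\mL$ is real,
\eqref{ham} and \eqref{frame} give $\Dom n_k=2(\operatorname{Re}\mu_k)\,n_k$. Taking the average we
get $\operatorname{Re}\mu_k=0$.

The equation linearized at $\e w(\om t,x)$ is $h_t+\pa_x(\pa_xa\pa_x+b)h=0$, with coefficients
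evaluated at $\ph=\om t$. We consider solutions in $C(\R,H^{\bar s}_0)$, and compute in
$H_0^{\bar s-3}$. Let $\mathcal A(\ph)h:=J(\ph,\cdot)\,h(\cdot+\beta(\ph,\cdot))$. By the chain rule
computation of Lemma \ref{lem:diffeo}, the substitution
$h(t)=\mathcal A(\om t)\tilde h(t+\alpha(\om t))$ turns the linearized equation into
\[
\tilde h_t+m\tilde h_{xxx}+\pa_x\big(c(\om t,x)\tilde h\big)=0 .
\]
By \eqref{frame}, the further substitution
\[
\tilde h=\Psi(\om t)(\psi,\eta,y):=E\psi+\tilde Z\eta+\sum_{k\in S^c}y_k\tilde\phi_k
\]
gives \eqref{floquet} with $T=\e^2\tw$ and $\ii\lambda_k=-\mu_k$. Call $\mN$ the generator of
\eqref{floquet}. Its flow is unitary on $H_\perp^{\bar s}$, and $\alpha$ is bounded. Therefore
\[
\mU(\ph):=\mathcal A(\ph)\,\Psi\big(\ph+\om\alpha(\ph)\big)\,e^{\alpha(\ph)\mN}
\]
is strongly continuous and uniformly bounded together with its inverse. The solutions of the
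linearized equation are $h(t)=\mU(\om t)e^{t\mN}\mU(0)^{-1}h(0)$, and
$\mU(\ph)(\psi,0,0)=\pa_\ph w\,\psi$. This is the linear stability described after
Theorem \ref{thm:main}.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:main} concluded.}
Let $\e_n:=2^{-n/2}$. Choose $\delta_n\to0$ so slowly that $\e_n\le\e_0(\delta_n)$ for all
$n\ge n_0$, and let $\mO_\infty^{(n)}$ be the corresponding sets of Theorem \ref{thm:tech}. Define
\[
\mathcal C:=\bigcup_{n\ge n_0}\e_n^2\big(\mO_\infty^{(n)}\setminus[0,\tfrac12]^\nu\big).
\]
The complement of $\mathcal C$ in $[0,2^{-n}]^\nu$ has measure at most
$C_*\sum_{n'\ge n}2^{-n'\nu}\delta_{n'}=o(2^{-n\nu})$. So $\mathcal C$ has density $1$ at the
origin. For $\xi$ in the $n$-th piece of $\mathcal C$ the frequency is diophantine, and
$u=\e_nw_\infty(\om t,x)$ is a linearly stable solution of \eqref{eq}. Finally
$|\xi|\ge\e_n^2/2$, so the remainder $u_1=\e_n(w_\infty-v)$ satisfies
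$\|u_1\|_{s_0}\le2\e_n^{4/3}\le4|\xi|^{2/3}$. \qed

\end{document}
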